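\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4,amssymb,hyperref}

\title[Geometric Toda equations with compact roots.]{The geometric Toda equations in the presence of compact roots.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
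\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
McIntosh attached a system of Toda equations over a compact Riemann surface to each affine Dynkin diagram with vertices labelled compact or noncompact, and solved it when no vertex is compact. We treat all the other labellings. For a cyclic Toda pair $(Q^\C,\varphi)$, explicit linear inequalities between the degrees are necessary and sufficient for the equations of $(Q^\C,t\varphi)$ to be solvable for some $t>0$. When they hold there are at least two solutions for every small $t$, and none for large $t$. For non-cyclic pairs in positive genus the corresponding conditions are sufficient unless the mass of a compact root is an integer, and an example for $PU(2,1)$ shows that this exception cannot be removed. The main tool is a formula, in terms of Weyl characters, for the Leray--Schauder degree of the mean field Toda system of any Lie type.
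\end{abstract}

\maketitle

\section{Introduction.}

Let $\Sigma$ be a compact Riemann surface of genus $g$ and $G$ a noncompact real form of a complex simple Lie group. The geometric Toda equations of McIntosh \cite{McI} describe equivariant primitive harmonic maps $\tilde\Sigma\to G/T$, where $T$ is the compact torus fixed by a Coxeter automorphism. These maps project to minimal surfaces in the symmetric space of $G$. Our subject is the existence of solutions.

We first recall the data. Fix an affine Dynkin diagram with vertex set $I=\{0,\ldots,r\}$, roots $\alpha_j$, Cartan matrix $\hat C_{jk}=2\ip{\alpha_j}{\alpha_k}/|\alpha_k|^2$ and relation $\sum m_j\alpha_j=0$, $m_0=1$. The real form is encoded by signs $\ell_j=\pm1$. These divide $I$ into the set $I_+$ of compact roots and the non-empty set $I_-$ of noncompact roots. A \emph{Toda pair} $(Q^\C,\varphi)$ amounts to line bundles $Q_k$ of degree $d_k$, with $\otimes Q_k^{m_k}$ trivial, and sections $\varphi_k\in H^0(Q_k\otimes K_\Sigma)$. We put $J=\{k:\varphi_k\not\equiv0\}$, assumed non-empty, and $J_\pm=J\cap I_\pm$. The pair is \emph{cyclic} if $J=I$ and \emph{simple non-affine} if $J=I\setminus\{0\}$.

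Give $\Sigma$ and the $Q_k$ metrics of constant curvature, with $\int_\Sigma\omega_\Sigma=2\pi$. Functions are integrated against $dA=\omega_\Sigma/2\pi$. With $a_k=\frac12|\alpha_k|^2\|\varphi_k\|^2$, the equations are\footnote{We define $\Delta$ by $(\Delta u)\omega_\Sigma=-i\partial\bar\partial u$, so $\Delta=\frac12d^*d$. Multiplying a Hermitian metric by $e^u$ then adds $\Delta u$ to $i{*}F$, as the geometric interpretation requires. In \cite{McI} the equations are printed with $d^*d$. Everything in \S\S\ref{sec:compact}--\ref{sec:exist} applies equally to that version after halving $a_k$ and $d_j$, which leaves \eqref{eq:criterion} unchanged.}
\begin{equation}\label{eq:Toda}
\Delta w_j=\sum_{k\in I}\ell_k\hat C_{jk}a_ke^{w_k}-d_j\quad(j\in I),\qquad \sum_{j\in I}m_jw_j=0.
\end{equation}
Set $\delta_0=0$ and $\delta_j=\sum_{k=1}^rR_{jk}d_k$ for $j\geq1$, where $R$ is the inverse of $(\ip{\alpha_j}{\alpha_k})_{j,k\geq1}$.

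The existence theorem \cite[Thm 1.3]{McI} concerns the totally noncompact case $I_+=\emptyset$. It solves \eqref{eq:Toda} for all cyclic pairs, and for simple non-affine pairs with $\delta_1,\ldots,\delta_r<0$. Its proof uses the stability theory of principal pairs, which is unavailable once $J_+\neq\emptyset$. McIntosh asks what happens for the other labellings, and expects that bounds on $\varphi$ will be needed.

Integrating \eqref{eq:Toda} shows that the \emph{masses} $\rho_k=\int a_ke^{w_k}$ of a solution lie in
\[
\caM=\Big\{\rho\in(0,\infty)^J:\ \sum_{k\in J}\ell_k\hat C_{jk}\rho_k=d_j\ \text{for all}\ j\in I\Big\}.
\]
Call $\rho$ \emph{resonant} if $\rho_k\in\Z$ for some $k\in J_+$. For a cyclic pair with $I_+\neq\emptyset$, the set $\caM$ is either empty or a bounded open segment with finitely many resonant points. Our main result is that, up to the scale of $\varphi$, integration gives the only obstruction. Put $\bar m=\sum m_k$.

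\begin{thm}\label{thm:cyclic}
Let $(Q^\C,\varphi)$ be a cyclic Toda pair with $I_+\neq\emptyset$, and let $\caT$ be the set of $t>0$ for which \eqref{eq:Toda} has a solution for the pair $(Q^\C,t\varphi)$. Then $\caT$ is non-empty if and only if
\begin{equation}\label{eq:criterion}
\frac{\delta_j}{m_j}<\frac{\delta_k}{m_k}\quad\text{for all}\ j\in I_-,\ k\in I_+.
\end{equation}
In that case $g\geq2$ and the following hold.
\begin{enumerate}
\item $\caT$ is closed in $(0,\infty)$ and bounded: every $t\in\caT$ satisfies
\[
t^2\int\prod_k a_k^{m_k/\bar m}\leq\sup_{\rho\in\caM}\prod_k\rho_k^{m_k/\bar m}.
\]
\item For every sufficiently small $t>0$ there are at least $N+2$ solutions, where $N$ is the number of resonant points of $\caM$.
\item Each non-resonant $\rho\in\caM$ is the mass vector of a solution for some $t$.
\item If $I_+$ is a single vertex then $\caT=(0,t_*]$ for some $t_*$, and there are at least two solutions for every $t<t_*$.
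\end{enumerate}
\end{thm}

For a non-cyclic pair the scale of $\varphi$ can be absorbed into $w$, and $\caM$ has at most one point. In the simple non-affine case $\caM\neq\emptyset$ means that $\ell_k\delta_k>0$ for $k\geq1$, and then $\rho_k=\frac12|\alpha_k|^2|\delta_k|$. One would hope that $\caM\neq\emptyset$ is again sufficient. This is true away from resonance, but false in general.

\begin{thm}\label{thm:noncyclic}
A non-cyclic Toda pair admits a solution of \eqref{eq:Toda} only if $\caM\neq\emptyset$. It does admit one if $g\geq1$ and $\caM$ is a non-resonant point. On the other hand, in every genus $g\geq3$ there is a simple non-affine pair for $PU(2,1)$ with $\caM\neq\emptyset$ which admits no solution.
\end{thm}

Both existence statements come from a degree computation. By a \emph{weight} we mean a function which near each point $p$, in a holomorphic coordinate centred at $p$, is $|z|^{2n}$ times a smooth positive function, with $n\in\N=\{0,1,\ldots\}$. Let $a_j$, $j\in J$, be any weights, with orders $n_j(p)$. Let $\caG$ be the Green operator, so $\Delta\caG f=f-\int f$ and $\int\caG f=0$. On $L^2(\Sigma,\R^J)$ define
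\begin{equation}\label{eq:E}
E_j(f)=a_j\exp\Big(\sum_{k\in J}\ell_k\hat C_{jk}\caG f_k\Big),\qquad
\caF_\rho(f)_j=\rho_j\frac{E_j(f)}{\int E_j(f)}.
\end{equation}
The equation $f=\caF_\rho(f)$ is the mean field form of the Toda system.

Put $P=J_+$ and suppose $P\neq I$. Identify $\nu\in\R^P$ with $\sum\nu_kh_k$, where the $h_k$ are the coroots, and write $x^\nu=\prod x_k^{\nu_k}$. Let $W_P$ be the Weyl group of the subdiagram $P$. For $n\in\N^P$ define $\xi_n\in\R^P$ by $\alpha_j(\xi_n)=n_j+1$, $j\in P$, and set
\[
A_n(x)=\sum_{w\in W_P}\det(w)\,x^{\xi_n-w\xi_n}.
\]

\begin{thm}\label{thm:degree}
Take any $J\subset I$ and any signs with $J_+\neq I$ and $J_-\neq I$. If $\rho\in(0,\infty)^J$ is non-resonant then the fixed points of $\caF_\rho$ form a compact set, and the Leray--Schauder degree of $1-\caF_\rho$ is $\deg(\rho)=\sum_{\nu<\rho}z_\nu$. Here $\nu<\rho$ means $\nu_k<\rho_k$ for all $k\in P$, and, with $n(p)=(n_j(p))_{j\in P}$,
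\begin{equation}\label{eq:Z}
\sum_{\nu\in\N^P}z_\nu x^\nu=A_0^{2-2g}\prod_{p\in\Sigma}\frac{A_{n(p)}}{A_0}.
\end{equation}
\end{thm}

By Weyl's formulae for the dual root system, $A_0=\prod(1-x^\beta)$ over the positive coroots $\beta$ of $P$, and $A_n/A_0$ is a polynomial with constant term $1$ whose coefficients are weight multiplicities. Hence
\begin{equation}\label{eq:positive}
z_0=1,\qquad z_\nu\geq0\ \text{if}\ g\geq1,\qquad z_\nu\geq1\ \text{if}\ g\geq2.
\end{equation}

The closest precedents for Theorem \ref{thm:cyclic} are two scalar equations. These are the Gauss equations for minimal surfaces in hyperbolic $3$-space \cite{Uhl,HL} and for minimal Lagrangian surfaces in $\mathbb{CH}^2$ \cite{LM,HLL}, and part (4) extends the picture found there. The idea of prescribing the mass and letting it determine $t$ was used for the first of these by Huang, Lucia \& Tarantello \cite{HLT}.

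When $J_-=\emptyset$, formula \eqref{eq:Z} is due to Chen \& Lin \cite{CL1,CL2} for $\fa_1$. It was recently proved for $\fa_2$ by Lee, Li, Wei, Yang \& Zhang \cite{L1,L2}, through a detailed study of bubbling solutions. Hu, Wang \& Zhang \cite{HWZ} obtain a product formula by localisation for $\fa_2$ on surfaces with boundary. The papers \cite{CL2,L2,HWZ} allow non-integral orders, which do not arise from Toda pairs and which we do not treat. Variational existence results for $\fa_2$ are in \cite{BJMR}. A priori estimates were known for types $A$, $B$, $C$ and $G_2$ \cite{LYZ}, and Nie \cite{Nie} has found the local blow-up masses in all types when the coefficients are constant. We need all types with variable coefficients, and \S\ref{sec:compact} supplies this. The degree is computed in \S\ref{sec:degree} without constructing any bubbling solutions. It is applied in \S\ref{sec:exist}, and \S\ref{sec:example} contains the counterexample.

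Two questions are left open: whether $\caT$ is an interval when there are several compact roots, and which resonant non-cyclic pairs admit solutions.

\section{Compactness.}\label{sec:compact}

\subsection{Notation and two identities.}

The $\alpha_j$ are linear forms on a Euclidean space $V$ of dimension $r$, which contains the coroots $h_j$. With $\kappa_j=2/|\alpha_j|^2$ we have $\alpha_j(h_k)=\hat C_{jk}$ and $\ip{h_j}{\cdot}=\kappa_j\alpha_j$. For a proper subset $P\subset I$, the matrix $(\hat C_{jk})_{j,k\in P}$ is the Cartan matrix of a semisimple Lie algebra $\fl_P$, and its inverse has non-negative entries.

On a plane domain we take $\Delta=-2\partial_z\partial_{\bar z}$ and $dA=dx\,dy/2\pi$. The form $\Delta u\,dA$ is conformally invariant, and $\caL(z,z')=-\log|z-z'|^2$ is a fundamental solution. A \emph{kernel} is a symmetric function $\caK(x,y)$, smooth off the diagonal, which differs from $\caL$ by a smooth function in holomorphic coordinates. We use the same letter for its integral operator. For instance $\caG$ is a kernel. The index of a sequence is always suppressed, and $C$ denotes constants independent of it.

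Suppose that $f_j$, $j\in P$, are bounded, and that $f_j=b_j\exp(\sum_{k\in P}\hat C_{jk}\caK f_k)$, with $b_j$ a weight, near the compact support of a vector field $X$. Expand $\sum\kappa_j\int\Div(f_jX)=0$ and symmetrise the double integral. This gives the Pohozaev identity
\begin{multline}\label{eq:Poh}
\sum_j\kappa_j\int(\Div X+X\log b_j)f_j\\
+\tfrac12\sum_{j,k}\ip{h_j}{h_k}\iint(X_x+X_y)\caK(x,y)\,f_j(x)f_k(y)=0.
\end{multline}
The function $(X_x+X_y)\caK$ is bounded, since for $\caK=\caL$ it equals
\[
-2\,\frac{(X(z)-X(z'))\cdot(z-z')}{|z-z'|^2}.
\]
For the Euler field $X_0=x\partial_x+y\partial_y$ this expression is $-2$. Moreover
\[
\kappa_j(\Div X_0+X_0\log|z|^{2n_j})=2\ip{\xi_n}{h_j}.
\]

Next let $e_j^\pm$ be Chevalley generators of $\fl_P$, with $[e_j^+,e_j^-]=h_j$. Let $u=\sum_{k\in P}u^kh_k$ be a smooth function on a disc and put $u_j=\alpha_j(u)$. Given constants $\theta_j>0$ put $c_j=\sqrt{\theta_j/2}\,z^{n_j}e^{u_j/2}$. Since $\partial_{\bar z}c_j=\frac12c_j\partial_{\bar z}u_j$, the connection
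\begin{equation}\label{eq:conn}
\nabla=d+\tfrac12(\bar\partial u-\partial u)+\sum_{j\in P}(\bar c_je_j^+\,d\bar z-\ell_jc_je_j^-\,dz)
\end{equation}
has curvature
\begin{equation}\label{eq:curv}
-\tfrac12\Big(\Delta u-\sum_{j\in P}2\ell_j|c_j|^2h_j\Big)dz\wedge d\bar z.
\end{equation}

\subsection{Compact roots.}

In this subsection $P\neq I$ and $\ell_j=1$ for $j\in P$. We begin with a form of the estimate of Brezis \& Merle \cite{BrM}.

\begin{lem}\label{lem:BM}
On a disc $B$ suppose that $\Delta u\leq2f+C$, $0\leq f\leq Ce^u$, $\int_B|u|\leq C$ and $\int_Bf\leq1/5$. Then on the concentric disc of half the radius $u$ has an upper bound depending only on $B$ and $C$.
\end{lem}
\begin{proof}
The function $u-2\caL f$ is bounded in $L^1$ and satisfies $\Delta(u-2\caL f)\leq C$, so it is locally bounded above. With $M=\int_Bf$, Jensen's inequality gives $e^{4\caL f(z)}\leq M^{-1}\int|z-z'|^{-8M}f(z')$, and $8M\leq8/5<2$. Thus $f$ is locally bounded in $L^2$, and so $\caL f$ is locally bounded.
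\end{proof}

The use of the unitary connection in the blow-up analysis of Toda systems goes back to Jost, Lin \& Wang \cite{JLW}. The deduction of (3) from (2) below follows Battaglia \& Mancini \cite{BaM}.

\begin{lem}\label{lem:local}
Fix $n\in\N^P$ and a disc $B$ centred at $0$. Consider a sequence of smooth functions $u_j$ and constants $\theta_j>0$ for which $f_j=\theta_j|z|^{2n_j}e^{u_j}$ satisfy
\[
\Big|\Delta u_j-\sum_{k\in P}\hat C_{jk}f_k\Big|\leq C,\qquad\int_B(|u_j|+f_j)\leq C,\qquad j\in P.
\]
Suppose $f_j\,dA\to\mu_j$ weakly, and put $\sigma_j=\mu_j(\{0\})$. Then
\begin{enumerate}
\item $\sigma\in\N^P$;
\item $|\sigma|^2=2\ip{\xi_n}{\sigma}$;
\item if $\sigma\neq0$ then $\min_j\theta_j\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
We may pass to subsequences. Write $u_j=\alpha_j(u)$ as above, so that $\Delta u^k=f_k+O(1)$. Since $u$ and $\Delta u$ are bounded in $L^1$, we may assume $u\to u_\infty$ in $L^1_{loc}$ and almost everywhere.

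(1) Let $\nabla$ act in the $k$-th fundamental representation of $\fl_P$, with an inner product for which $e_j^-$ is adjoint to $e_j^+$. Then $\nabla$ is unitary, and its curvature is uniformly bounded by \eqref{eq:curv}. If $v$ is a unit highest weight vector then $s=e^{-u^k/2}v$ satisfies $\nabla^{0,1}s=0$.

In the radial gauge the connection form $A$ is uniformly bounded. So on a smaller disc, of fixed radius, the Cauchy transform and a Neumann series give a matrix solution of $\partial_{\bar z}\gamma=-A_{\bar z}\gamma$ with $|\gamma-1|\leq1/2$. In this gauge $S=\gamma^{-1}s$ is a holomorphic vector-valued function, and
\[
u^k=-\log|S|^2+O(1).
\]
The subharmonic functions $\log|S|^2$ are bounded in $L^1$. Therefore a subsequence of $S$ converges locally uniformly to a limit which is not identically zero. If this limit vanishes to order $N_k$ at $0$, then $u^k_\infty=-N_k\log|z|^2+O(1)$ near $0$. As $\Delta u_\infty^k=\mu_k+O(1)$, we conclude that $\sigma_k=N_k$.

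(2) The functions $u_j-\sum\hat C_{jk}\caL f_k$ have bounded $L^1$ norm and bounded Laplacian, hence bounded gradient near $0$. Apply \eqref{eq:Poh} with $\caK=\caL$ and $X=\zeta(|z|/\varrho)X_0$, where $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. The coefficients in \eqref{eq:Poh} are bounded independently of $\varrho$, and $(X_x+X_y)\caL=O(\sqrt\varrho)$ unless both points lie in $\{|z|\leq\sqrt\varrho\}$. Also $\mu_j(\{\varrho\leq|z|\leq\sqrt\varrho\})\to0$ as $\varrho\to0$. Taking the limit along the sequence and then letting $\varrho\to0$ gives $2\ip{\xi_n}{\sigma}-|\sigma|^2=0$.

(3) Suppose all $\theta_j$ are bounded below along a subsequence. By Fatou's lemma and the proof of (1), $|z|^{2n_j-2\alpha_j(\sigma)}$ is integrable near $0$. So $\alpha_j(\sigma)<\alpha_j(\xi_n)$ for each $j$. Multiplying by $\kappa_j\sigma_j$ and summing gives $|\sigma|^2\leq\ip{\xi_n}{\sigma}$, and then (2) forces $\sigma=0$.
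\end{proof}

\begin{prop}\label{prop:compact}
Fix a conformal metric on $\Sigma$, a kernel $\caK$, weights $a_j$, and a compact subset $U'$ of an open set $U\subset\Sigma$. Consider a sequence of $L^2$ solutions of
\[
f_j=\theta_j\chi a_j\exp\Big(\psi_j+\sum_{k\in P}\hat C_{jk}\caK f_k\Big),\quad j\in P.
\]
The constants $\theta_j>0$, the smooth functions $\psi_j$ and the measurable function $\chi$ may vary along the sequence. Assume that $0\leq\chi\leq1$, that $\chi=1$ on $U$, and that
\[
\theta_j+|\psi_j|+|\Delta\psi_j|+\int f_j\leq C,\qquad\sum_j\int_{\Sigma\setminus U'}f_j\leq1/5.
\]
Pass to a subsequence for which the $\theta_j$ converge and $f_j\,dA\to\mu_j$.
\begin{enumerate}
\item If $\theta_j\to0$ then $\mu_j$ is a finite sum of Dirac masses at points of $U'$, with coefficients in $\N$, and $f_j\to0$ locally uniformly off its support.
\item If no $\theta_j$ tends to $0$ then $f$ is uniformly bounded.
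\end{enumerate}
\end{prop}
\begin{proof}
The exponents are bounded in $L^1$ and smooth on $U$, so Lemma \ref{lem:local} applies at each point of $U'$. Since $\hat C_{jk}\leq0$ for $j\neq k$, Lemma \ref{lem:BM} gives $f_j\leq C\theta_j$ near any point which lies outside $U'$ or is not an atom of $\mu_j$. Now (1) and (2) follow from parts (1) and (3) of Lemma \ref{lem:local}.
\end{proof}

Unless $U$ and $U'$ are specified we use this with $U'=U=\Sigma$.

\subsection{Noncompact roots.}

Now let $J$ and the signs be as in Theorem \ref{thm:degree}. For $f\in L^2(\Sigma,\R^J)$ put $\theta_j=\rho_j/\int E_j(f)$. Since $\caG f_k$ has mean zero, Jensen's inequality gives
\begin{equation}\label{eq:Jensen}
\theta_j\leq\rho_j\exp\Big(-\int\log a_j\Big).
\end{equation}

\begin{prop}\label{prop:mixed}
Consider a sequence of fixed points $f=\caF_\rho(f)$ with $\rho$ bounded, $\rho_j>0$ for $j\in J_+$ and $\rho_j\geq0$ for $j\in J_-$. Along a subsequence, either $f$ is uniformly bounded, or there is $j\in J_+$ for which $\theta_j\to0$ and $\rho_j$ tends to an integer.
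\end{prop}
\begin{proof}
Since $J_-\neq I$ there are $\gamma_k>0$ with $\sum_{k\in J_-}\hat C_{jk}\gamma_k=1$ for $j\in J_-$. Let $\Lambda$ be the maximum of $f_j(x)/\gamma_j$ over $j\in J_-$ and $x\in\Sigma$. Suppose $\Lambda>0$, and evaluate at a pair $(j,x)$ where it is attained. The function $\Delta\log a_j$ is bounded off the zeros of $a_j$, so
\[
0\leq\Delta\log f_j\leq C+\sum_{k\in J_+}\hat C_{jk}f_k-\sum_{k\in J_-}\hat C_{jk}f_k\leq C-\Lambda.
\]
Thus $f_k$ is bounded for $k\in J_-$. Now apply Prop.\ \ref{prop:compact} with $P=J_+$ and $\psi_j=-\sum_{k\in J_-}\hat C_{jk}\caG f_k$.
\end{proof}

\section{The degree of the mean field system.}\label{sec:degree}

A kernel defines a compact operator $L^2\to C^0$, so all the maps below are completely continuous. We write $\ind(\caF,\caO)$ for the fixed point index of $\caF$ on an open set $\caO$ in which its fixed points form a compact set. We use its standard properties \cite{Am,GD}: additivity, the product formula, restriction to a closed subspace containing the image, and invariance under homotopies whose total fixed point set is compact. In the last of these the open set may vary with the parameter.

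Let $\rho$ be non-resonant. By Prop.\ \ref{prop:mixed}, $\deg(\rho)$ is defined, and it does not change when the $\rho_j$, $j\in J_-$, are scaled down to zero. At the end of this homotopy $\caF_\rho$ takes values in $L^2(\Sigma,\R^{J_+})$. So it suffices to prove Theorem \ref{thm:degree} when $J=J_+=P$, and we assume this for the rest of the section.

\subsection{Solutions with small coefficients.}

For $\nu\in\N^P$ let $\caO_\nu$ be the set of $f$ with $|\int f_j-\nu_j|<1/2$ for all $j$. By Prop.\ \ref{prop:compact}(1), for small $\e>0$ the map $\e E$ has no fixed point on $\partial\caO_\nu$. By Prop.\ \ref{prop:compact}(2) we may therefore define
\[
z_\nu=\ind(\e E,\caO_\nu),\qquad Z=\sum_\nu z_\nu x^\nu.
\]
For the same reasons $z_\nu$ is independent of small $\e$, and is unchanged when the weights are multiplied by smooth positive functions. The fixed points in $\caO_0$ tend uniformly to $0$ with $\e$. In that case the homotopy extends to $\e=0$, which gives $z_0=1$. We shall show that these numbers are the ones in Theorem \ref{thm:degree}.

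\begin{lem}\label{lem:sum}
For non-resonant $\rho$ we have $\deg(\rho)=\sum_{\nu<\rho}z_\nu$.
\end{lem}
\begin{proof}
Define $\caF^\e(f)_j=\theta_jE_j(f)$, where now $\theta_j=\min\{\e,\rho_j/\int E_j(f)\}$. Its fixed points have $\int f_j\leq\rho_j$. By Jensen's inequality $\int E_j(f)$ is bounded below on $L^1$-bounded sets. So $\theta_j$ is bounded at fixed points, and for large $\e$ the maps $\caF^\e$ and $\caF_\rho$ have the same fixed points and agree near them.

Fix $\e_0>0$. If $\theta_j\to0$ along a sequence of fixed points with $\e\geq\e_0$, then eventually $\int f_j=\rho_j\notin\Z$, contrary to Prop.\ \ref{prop:compact}(1). Hence these fixed points are bounded, and the total index of $\caF^\e$ is $\deg(\rho)$ for every $\e>0$.

For small $\e$, Prop.\ \ref{prop:compact}(1) shows that the masses of any fixed point are so close to integers that $\int f_j<\rho_j$ for all $j$. Then $\caF^\e=\e E$ near that point. So the fixed points of $\caF^\e$ are exactly those of $\e E$ in $\bigcup_{\nu<\rho}\caO_\nu$, and additivity finishes the proof.
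\end{proof}

\subsection{Localisation at the critical points of a Morse function.}

To factorise $Z$ we multiply the weights by $e^{\lambda F}$, with $F$ a Morse function and $\lambda$ large, in the spirit of Witten \cite{Wit}. Choose $F$ to have a local extremum at each zero of the weights. Either type of extremum may be prescribed at each zero.

By the Morse lemma we may compose $F$ with a diffeomorphism and multiply it by a constant so that the following holds. Each critical point $p$ is the centre of a holomorphic coordinate disc $D_p=\{|z|<1\}$, these discs have disjoint closures, and on $D_p$ the function $q_p=F-F(p)$ is one of
\[
q_-=-|z|^2,\qquad q_+=|z|^2,\qquad q_\times=\operatorname{Re}z^2.
\]
Written in terms of the measures $f_j\,dA$, the map $\e E$ depends only on the kernel and on the measures $a_j\,dA$. So, keeping the kernel $\caG$, we may assume that the metric is Euclidean on each $D_p$. Let $U=\bigcup D_p$, let $U'$ be the union of the discs $\{|z|\leq1/2\}$, and put
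\[
\caW=\Big\{f:\sum_j\int_{\Sigma\setminus U'}|f_j|<1/5\Big\}.
\]

Choose smooth $\psi_j$ with $a_je^{\psi_j}=|z|^{2n_j(p)}$ on $D_p$. Choose a kernel $\caK^1$ equal to $\caL$ on each $D_p\times D_p$ and to $0$ on $D_p\times D_{p'}$ for $p\neq p'$. For $s\in[0,1]$ let $\caK^s=(1-s)\caG+s\caK^1$, let $\chi^s$ be $1$ on $U$ and $1-s$ elsewhere, and set
\[
E^s_j(f)=\chi^sa_je^{s\psi_j+\lambda F}\exp\Big(\sum_k\hat C_{jk}\caK^sf_k\Big).
\]
We also need the local models on the unit disc $D$,
\[
E^{n,q}_j(f)=|z|^{2n_j}e^{\lambda q}\exp\Big(\sum_k\hat C_{jk}\caL f_k\Big),\qquad f\in L^2(D,\R^P),\quad q\in\{q_-,q_+,q_\times\}.
\]
For these $U$, $U'$ and $\caW$ are defined using the single disc $D$. Prop.\ \ref{prop:compact} applies to them if we regard $D$ as a coordinate disc in $\Sigma$ and take $\chi$ to be its indicator function.

\begin{lem}\label{lem:localise}
Given $M>0$ there is $\lambda_0$ with the following properties.
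\begin{enumerate}
\item For $\lambda\geq\lambda_0$, every fixed point of $\e E^0$ with masses at most $M$ lies in $\caW$.
\item Take a sequence of fixed points of $\e E^s$ in $\overline{\caW}$ with masses at most $M$, where $\e\to0$, $s\in[0,1]$, and $\lambda\geq\lambda_0$ stays bounded. Along a subsequence each $f_j\,dA$ tends to a sum of Dirac masses with coefficients in $\N$, supported in the discs $\{|z|\leq1/4\}$. The same holds for $\e E^{n,q}$.
\end{enumerate}
\end{lem}
\begin{proof}
Use \eqref{eq:Poh} with $X=\zeta\operatorname{grad}F$. For (1) take $\zeta=1$. For (2) take $\zeta\geq0$ supported in $U$ and equal to $1$ on the discs $\{|z|\leq3/4\}$. As $X$ vanishes at the zeros of $a_j$, the function $X\log a_j$ is bounded. Therefore
\[
\lambda\sum_j\kappa_j\int\zeta\,|dF|^2f_j\leq C(M+M^2),
\]
with $C$ independent of $\lambda$, $\e$ and $s$. For large $\lambda$ it follows that the total mass in $\{\zeta=1\}$ outside the discs $\{|z|<1/4\}$ is less than $1/5$. This proves (1). In (2), Prop.\ \ref{prop:compact}(1) says that the limit consists of integral atoms in $U'$, and the estimate excludes atoms with $1/4<|z|\leq1/2$. For the local model replace $F$ by $q$.
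\end{proof}

So for large $\lambda$, and then small $\e$, none of these maps has a fixed point on the boundary of $\caW\cap\caO_\nu$. As before, the numbers
\[
z_\nu^{n,q}=\ind(\e E^{n,q},\caW\cap\caO_\nu)
\]
are defined and independent of such $\lambda$ and $\e$. The series $Z^{n,q}=\sum z_\nu^{n,q}x^\nu$ has constant term $1$.

\begin{prop}\label{prop:product}
$Z=\prod_pZ^{n(p),q_p}$, where $p$ runs over the critical points of $F$.
\end{prop}
\begin{proof}
Fix $\nu$, then take $\lambda$ large and $\e$ small. By Lemma \ref{lem:localise} and Prop.\ \ref{prop:compact}(2),
\[
z_\nu=\ind(\e E^0,\caW\cap\caO_\nu)=\ind(\e E^1,\caW\cap\caO_\nu).
\]
The map $\e E^1$ takes values in $\bigoplus_pL^2(D_p,\R^P)$. On this subspace it is the product of the maps $\e e^{\lambda F(p)}E^{n(p),q_p}$. By Lemma \ref{lem:localise}(2), its fixed points in $\caW\cap\caO_\nu$ are those in the disjoint union of the sets $\prod_p(\caW\cap\caO_{\nu_p})$ over all decompositions $\nu=\sum_p\nu_p$. Now use additivity and the product formula.
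\end{proof}

\subsection{The local factors.}

\begin{prop}\label{prop:Weyl}
$Z^{n,q_+}=Z^{n,q_-}=A_n$ and $Z^{0,q_\times}=A_0^{-1}$.
\end{prop}
\begin{proof}
\emph{Maxima and minima contribute equally.} The series $Z$ is invertible and does not depend on $F$. We can add to $F$ a cancelling pair of critical points, consisting of a saddle and an extremum of either type. So Prop.\ \ref{prop:product} gives $Z^{0,q_\pm}Z^{0,q_\times}=1$. Next take weights which have orders $n$ at one point and no other zeros. We may make that point a minimum or a maximum of $F$. In both cases the number of extrema minus the number of saddles is $2-2g$, so $Z=(Z^{0,q_-})^{1-2g}Z^{n,q_\pm}$. Hence $Z^{n,q_+}=Z^{n,q_-}$. Write this series as $\sum y_\nu x^\nu$, and put $\xi=\xi_n$.

\emph{The support lies on a sphere.} Suppose $y_\nu\neq0$. For each sign there are fixed points of $\e E^{n,q_\pm}$ in $\caW\cap\caO_\nu$, with $\lambda$ large and fixed and $\e\to0$. Their limit measures $\mu_j$ have mass $\nu_j$ and are supported in $\{|z|\leq1/4\}$. Take $X=\zeta X_0$ in \eqref{eq:Poh}, with $\zeta$ as in the proof of Lemma \ref{lem:localise}(2). In the limit
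\[
|\xi|^2-|\xi-\nu|^2\pm2\lambda\sum_j\kappa_j\int|z|^2d\mu_j=0.
\]
One sign gives $|\xi-\nu|\geq|\xi|$ and the other gives $|\xi-\nu|\leq|\xi|$. So $|\xi-\nu|=|\xi|$. In particular only finitely many $y_\nu$ are non-zero.

\emph{Sums along coroot lines vanish.} Let $f_j=\theta_jE_j^{n,q_-}(f)$ with any constants $\theta_j>0$, and let $\rho$ be the vector of masses. Then $f$ is $C^1$ on $\bar D$, and $\int_D\Div(f_jX_0)\geq0$ by the divergence theorem. The computation which gave \eqref{eq:Poh} now gives
\[
|\xi|^2-|\xi-\rho|^2\geq2\lambda\sum_j\kappa_j\int|z|^2f_j.
\]
For large $\lambda$ all such $f$ therefore lie in $\caW$, so the proof of Lemma \ref{lem:sum} applies unchanged to $E^{n,q_-}$. The inequality also shows that there is no such $f$ with $|\xi-\rho|>|\xi|$. Hence $\sum_{\nu<\rho}y_\nu=0$ for every non-resonant $\rho$ with $|\xi-\rho|>|\xi|$. Letting $\rho_k\to\infty$ and taking differences in the other coordinates, we see that the $y_\nu$ sum to zero along every line parallel to $h_k$.

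\emph{Conclusion.} We finish as in the proof of the Weyl--Kac character formula \cite[Ch.~10]{Kac}. Define $c:\R^P\to\Z$ by $c(\xi-\nu)=y_\nu$ for $\nu\in\N^P$, and $c=0$ elsewhere. A line parallel to $h_k$ meets the sphere of radius $|\xi|$ in at most one orbit of the simple reflection $s_k$. The last two steps thus give $c\circ s_k=-c$, so $c$ is $W_P$-anti-invariant. Each orbit in its support contains a dominant vector $\xi-\nu$ with $\nu\in\N^P$. For this vector
\[
0=|\xi|^2-|\xi-\nu|^2=\ip{\nu}{\xi}+\ip{\nu}{\xi-\nu}\geq\sum_j\kappa_j(n_j+1)\nu_j,
\]
so $\nu=0$. Since $c(\xi)=y_0=1$, the series is $A_n$.
\end{proof}

Props.\ \ref{prop:product} and \ref{prop:Weyl} give \eqref{eq:Z}. Together with Lemma \ref{lem:sum} this proves Theorem \ref{thm:degree}.

\section{Existence of solutions.}\label{sec:exist}

Write $w_j=\alpha_j(w)$ and $d_j=\alpha_j(d)$, with $w$ and $d$ taking values in $V$. For the pair $(Q^\C,t\varphi)$ the equations \eqref{eq:Toda} read
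\[
\Delta w+d=\sum_{k\in J}\ell_kf_kh_k,\qquad f_k=t^2a_ke^{w_k}.
\]
Put $\rho_k=\int f_k$. The first equation says that $\rho\in\caM$ and that $w=\bar w+\sum\ell_k(\caG f_k)h_k$ for a constant $\bar w\in V$. The second then says that
\begin{equation}\label{eq:dictionary}
f=\caF_\rho(f),\qquad\theta_k=t^2e^{\alpha_k(\bar w)}\quad(k\in J),
\end{equation}
where $\theta_k=\rho_k/\int E_k(f)$. So solutions correspond bijectively to triples $(\rho,f,\bar w)$ with $\rho\in\caM$ which satisfy \eqref{eq:dictionary}. Fixed points of $\caF_\rho$ are smooth by elliptic regularity.

\subsection{Non-cyclic pairs.}

If $J\neq I$ then the $\alpha_k$, $k\in J$, are linearly independent, so the equations for $\bar w$ can always be solved. If $g\geq1$ and $\rho\in\caM$ is non-resonant, then $\deg(\rho)\geq1$ by \eqref{eq:positive}, and $\caF_\rho$ has a fixed point. This proves the first two statements of Theorem \ref{thm:noncyclic}.

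\subsection{Cyclic pairs.}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}, apart from (4)]
We have $d=\sum\delta_k\kappa_k^{-1}h_k$, and the only relation between the coroots is $\sum m_k\kappa_k^{-1}h_k=0$. Hence $\caM$ consists of the vectors
\[
\rho_k(s)=\ell_k\kappa_k^{-1}(\delta_k+sm_k),\qquad
s_-=-\min_{I_+}\frac{\delta_k}{m_k}<s<-\max_{I_-}\frac{\delta_k}{m_k}=s_+.
\]
So \eqref{eq:criterion} says that $\caM\neq\emptyset$, and it is necessary. Assume that it holds. If $g\leq1$ then $d_k\geq2-2g\geq0$ and $\sum m_kd_k=0$, so $d=0$, which contradicts \eqref{eq:criterion}. Thus $g\geq2$.

The equations for $\bar w$ in \eqref{eq:dictionary} have a solution, necessarily unique, exactly when $t$ equals
\[
\Theta(f,s)=\prod_k\theta_k^{m_k/2\bar m}.
\]
The function $\Theta$ is continuous on $L^2(\Sigma,\R^I)\times(s_-,s_+)$. By \eqref{eq:Jensen} each $\theta_k$ is bounded above, and $\Theta\to0$ uniformly in $f$ as $s\to s_\pm$. On the set $\{\Theta\geq t\}$ each $\theta_k$ is therefore bounded below, and $s$ stays in a compact interval. So by Prop.\ \ref{prop:mixed},
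\begin{equation}\label{eq:proper}
\{(f,s):f=\caF_{\rho(s)}(f),\ \Theta(f,s)\geq t\}\ \text{is compact for each}\ t>0.
\end{equation}
It follows that $\caT$ is closed in $(0,\infty)$. The bound in (1) is H\"older's inequality applied to $\prod f_k^{m_k/\bar m}=t^2\prod a_k^{m_k/\bar m}$. For non-resonant $\rho\in\caM$ we have $\deg(\rho)\geq1$. This gives (3) and the sufficiency of \eqref{eq:criterion}.

The resonant values divide $(s_-,s_+)$ into $N+1$ intervals. Choose $s_1<\cdots<s_{N+1}$, one in each. The masses $\rho_k(s)$, $k\in I_+$, all increase with $s$, so by \eqref{eq:positive}
\[
0<\deg(\rho(s_1))<\cdots<\deg(\rho(s_{N+1})).
\]
The fixed points with $s\in\{s_1,\ldots,s_{N+1}\}$ form a compact set. Let $t_0>0$ be the minimum of $\Theta$ on it. Given $t<t_0$, choose $s_0<s_1$ and $s_{N+2}>s_{N+1}$ so close to $s_-$ and $s_+$ that $\Theta<t$ there. The index of $\caF_{\rho(s)}$ on $\{f:\Theta(f,s)>t\}$ is $0$ at $s_0$ and $s_{N+2}$, and is $\deg(\rho(s_i))$ at the other $s_i$. So it differs at the two ends of each of the $N+2$ intervals $(s_i,s_{i+1})$. By \eqref{eq:proper} and homotopy invariance, each of these intervals contains some $s$ for which $\caF_{\rho(s)}$ has a fixed point with $\Theta=t$. The resulting solutions have different masses, which proves (2).
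\end{proof}

\subsection{One compact root.}

When $I_+=\{c\}$, eliminating $w_c$ makes the system cooperative. This allows us to use the method of order intervals \cite{Am}.

\begin{proof}[Proof of Theorem \ref{thm:cyclic}(4)]
In this proof $j$ and $k$ run over $I_-$. After translating $w$ by a constant, the equations for $(Q^\C,t\varphi)$ become $\Delta w_j=H_j(b,w)$, where $b=t^{2\bar m/m_c}$ and
\[
H_j(b,w)=-\sum_k\hat C_{jk}a_ke^{w_k}+b\,\hat C_{jc}\,a_c\exp\Big(-\sum_k\frac{m_k}{m_c}w_k\Big)-d_j.
\]
The function $H_j$ is non-increasing in $b$, and non-decreasing in $w_k$ for $k\neq j$. Let $t_*=\max\caT$, let $b_*$ be the corresponding value of $b$, and let $w^*$ be a solution for $b_*$. There is also a solution $w^0$ for $b=0$, by the existence statement of Theorem \ref{thm:noncyclic} with masses $\rho_k(s_-)$.

We claim that $w_j^*\leq w_j^0$. Put $y=w^*-w^0$, and let $g_k$ be the positive part of $a_k(e^{w_k^*}-e^{w_k^0})$. On $\{y_j>0\}$ we have $\Delta y_j\leq-\sum_k\hat C_{jk}g_k$. The integral of $\Delta y_j$ over this set is non-negative, so $\sum_k\hat C_{jk}\int g_k\leq0$ for all $j$. The inverse Cartan matrix has non-negative entries. Hence every $g_k$ vanishes, which proves the claim.

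Let $0<b<b_*$. For large $\Lambda$ the compact map
\[
S_b(w)=(\Delta+\Lambda)^{-1}(H(b,w)+\Lambda w)
\]
of $C^0(\Sigma,\R^{I_-})$ preserves the componentwise order on the interval $[w^*,w^0]$, and maps this interval to itself. By Schauder's theorem it has a fixed point $w$ there. Thus $\caT=(0,t_*]$.

Suppose such a fixed point has $w_j=w_j^*$ somewhere. The strong maximum principle gives $w_j\equiv w_j^*$, and so $H_j(b,w)=H_j(b_*,w^*)$. Then $j$ is not adjacent to $c$, and $w_k\equiv w_k^*$ for every neighbour $k$ of $j$. This is impossible because the affine diagram is connected. The same argument applies to $w^0$. So all fixed points in the convex set $[w^*,w^0]$ are interior, and their total index is $1$. The index of $S_b$ on the whole space is $0$, since by \eqref{eq:proper} it is unchanged when $b$ is increased beyond $b_*$. Hence there is a second solution.
\end{proof}

\begin{exam}
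Every noncompact labelling of $\fa_2^{(1)}$ allowed in \cite{McI} has one compact root and gives $G=PU(2,1)$. For $I_+=\{1\}$ the criterion \eqref{eq:criterion} reads
\[
2d_0+d_2<0,\qquad d_0+2d_2<0.
\]
These inequalities appear in \cite[\S6]{McI} for pairs with $\varphi_1=0$. By Theorem \ref{thm:cyclic}, a cyclic pair $(Q^\C,t\varphi)$ admits a solution precisely when they hold and $t\leq t_*$.

Part (2) gives extra information even in rank one. Take $Q_1=K_\Sigma^{-1}$, $\varphi_1=1$ and $I_+=\{0\}$. For $\fa_1^{(1)}$ we get the Gauss equation of a minimal surface in hyperbolic $3$-space. Here $\rho_0+\rho_1=g-1$, so each sufficiently small non-zero multiple of a given non-zero quadratic differential admits at least $g$ solutions. For $\fa_2^{(2)}$ we get minimal Lagrangian surfaces in $\mathbb{CH}^2$. Here $\rho_0+2\rho_1=2g-2$, and small cubic differentials admit at least $2g-1$ solutions in the same sense. The papers \cite{HL,HLL} produce two solutions in each case.
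\end{exam}

\section{A resonant pair with no solution.}\label{sec:example}

It remains to prove the last statement of Theorem \ref{thm:noncyclic}. Take $\fa_2^{(1)}$ with $(\ell_0,\ell_1,\ell_2)=(-1,-1,1)$ and $\varphi_0=0$. Given $g\geq3$ and $q\in\Sigma$, choose $Q_1,Q_2$ and sections $\varphi_1,\varphi_2$ with divisors $(2g-5)q$ and $(2g+1)q$. Then $(d_0,d_1,d_2)=(0,-3,3)$ and $\caM=\{(1,1)\}$.

Given a solution, write $f_k\,dA=e^{v_k}dx\,dy/2\pi$ in a holomorphic coordinate. Away from $q$ we have $\Delta\log a_k=d_k+2g-2$, and $\Sigma$ has curvature $2-2g$. So, with the Euclidean $\Delta$,
\begin{equation}\label{eq:local}
\Delta v_1=-2e^{v_1}-e^{v_2},\qquad\Delta v_2=e^{v_1}+2e^{v_2}.
\end{equation}

We shall let $\Sigma$ degenerate so that the square torus $\T=\C/\Z[i]$ splits off. We use two facts from Lin \& Wang \cite{LW}. First, the only critical points of the Green function $\caG_\T(\cdot,0)$ are the three half periods. Second, the equation $v_{xx}+v_{yy}+e^v=8\pi\boldsymbol\delta_0$, where $\boldsymbol\delta_0$ is the Dirac mass, has no solution on $\T$. We also need an expansion for the mass of a bubble.

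\begin{lem}\label{lem:bubble}
Take a sequence of solutions of \eqref{eq:local} near a closed disc $\bar B$, with $M=\int_Be^{v_2}\to1$. Suppose $e^{v_1}\leq C$ and $e^{v_2}\leq C\e$ on $\partial B$, where $\e\to0$. Then $M=1+O(\e)$.

Suppose further that, near $\partial B$, $e^{v_1}\to0$ uniformly and $v_2-\log\e\to\log2|\phi|^2$ in $C^1$, with $\phi$ holomorphic. Then $\phi$ has a single-valued primitive $\Phi$ along $\partial B$, and
\[
\frac{M-1}{\e}\to\frac1{2\pi i}\oint_{\partial B}\bar\Phi\,d\Phi.
\]
\end{lem}
\begin{proof}
Form the connection \eqref{eq:conn} on $\C^3$, with $P=\{1,2\}$, $u_j=v_j$, $\theta_j=1$ and $n=0$. It is flat by \eqref{eq:curv}, so its holonomy around $\partial B$ is trivial. Cut $\partial B$ at a point. Let $y$ be the parallel section with value $(0,0,1)$ there, and put $Y=\exp(\frac12\int(\bar\partial u-\partial u))y$ along the cut circle. Then
\[
dY_1=-\bar b_1Y_2\,d\bar z,\qquad dY_2=-b_1Y_1\,dz-\bar b_2Y_3\,d\bar z,\qquad dY_3=b_2Y_2\,dz,
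\]
where $2|b_k|^2=e^{v_k}$ and $d\log b_k=\partial v_k$ along the circle. The third diagonal entry of $u$ has Laplacian $-e^{v_2}$. So by Stokes' theorem the final value of $Y$ is $(0,0,e^{-2\pi iM})$.

Gronwall's inequality gives $Y_1,Y_2=O(\sqrt\e)$ and $Y_3=1+O(\e)$, which proves the first claim. Under the further hypotheses $b_1\to0$ and, after multiplying $\phi$ by a unimodular constant, $b_2/\sqrt\e\to\phi$. Hence $Y_2/\sqrt\e\to-\bar\Phi$, where $\Phi=\int\phi\,dz$, and $(Y_3-1)/\e\to-\int\bar\Phi\,d\Phi$. The final values of $Y_2$ and $Y_3$ give the remaining claims.
\end{proof}

Fix a surface $\Sigma'$ of genus $g-1$, a coordinate disc $\{|\zeta|\leq1\}$ in it, and a point $q$ outside this disc. Remove $\{|z|\leq\eta\}$ from $\T$ and $\{|\zeta|\leq4\eta\}$ from $\Sigma'$. Let $\Sigma_\eta$ be the surface obtained by gluing them by $z\zeta=\eta$ along the neck $\eta<|z|<1/4$.

\begin{prop}
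For all sufficiently small $\eta$ the Toda pair above on $\Sigma_\eta$ admits no solution.
\end{prop}
\begin{proof}
Suppose there are solutions for a sequence $\eta\to0$. We pass to subsequences freely. Give $\Sigma_\eta$ a conformal metric which is $|dz|^2/|z|^2$ on the neck and is independent of $\eta$ elsewhere. Let $e^{u_k}$ be the density of the probability measure $f_k\,dA$ in this metric. On the part coming from $\T$, $v_k$ refers to the coordinate $z$. Let $\varrho$ be the function $|z|$ on the neck, extended by the constants $1/4$ and $\eta$ on the two sides.

\emph{Step 1: uniform estimates.} By \eqref{eq:local}, $e^{v_1}|dz|^2$ has curvature at most $-2$. Every point of $\Sigma_\eta$ is the centre of a coordinate disc of uniform size, so the Ahlfors--Schwarz lemma gives $e^{u_1}\leq C$.

The measures $\Delta u_k$ have bounded total variation. Integrating by parts, the truncations $y=\min\{(\pm(u_k-a))^+,b\}$ therefore satisfy $\int|dy|^2\leq Cb$ for all $a\in\R$ and $b>0$. Let $\Omega$ be a subcylinder of the neck of fixed length, or a fixed compact connected smooth domain in either punctured surface. Take $a$ to be a median of $u_k$ on $\Omega$. The Sobolev--Poincar\'e inequality gives $\int_\Omega y^4\leq Cb^2$, so $\{|u_k-a|>b\}\cap\Omega$ has area at most $Cb^{-2}$. Hence $u_k$ minus its mean over $\Omega$ is bounded in $L^1(\Omega)$.

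Let $\bar v_k(s)$ be the mean of $v_k$ over $|z|=s$. The divergence theorem gives
\begin{equation}\label{eq:flux}
s\,\bar v_k'(s)=2\int_{\T\setminus\{|z|<s\}}\Delta v_k.
\end{equation}
So $\bar v_2$ is increasing and $\bar v_1$ is decreasing. Define $\log\e$ to be the mean of $v_2$ over the annulus $1/4<|z|<1/2$. By Jensen's inequality this annulus has $f_2$-mass at least $\e/C$, and in particular $\e\leq C$. We have $\bar v_2\leq\log\e$ on the neck. Together with the $L^1$ bounds, this shows that the mean of $u_2$ over a disc of fixed size about any point $x$ is at most $\log(\e\varrho(x)^2)+C$. Lemma \ref{lem:BM} now gives
\begin{equation}\label{eq:decay}
e^{u_2(x)}\leq C_\delta\,\e\varrho(x)^2\quad\text{if the $\delta$-disc about $x$ has $f_2$-mass at most $1/5$.}
\end{equation}

\emph{Step 2: the mass stays on the torus.} Suppose that no fixed $\delta$ works in \eqref{eq:decay} for all $x$ and $\eta$. Then an atom forms in coordinate discs about some points $x_\eta$. Apply Lemma \ref{lem:local} with $P=\{2\}$, treating $e^{u_1}$ as a bounded error. The atom has mass $n+1$, where $n$ is the order of $\varphi_2$ at the limiting point. Since the total mass is $1$, the points $x_\eta$ stay away from $q$ and the atom carries all the mass.

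If $\varrho(x_\eta)\to0$, then by \eqref{eq:decay} and Lemma \ref{lem:bubble} a small disc about $x_\eta$ has mass $1+O(\e\varrho(x_\eta)^2)=1+o(\e)$. Adding the mass of the annulus $1/4<|z|<1/2$ gives more than $1$, which is impossible. So either no atom forms, or there is a single atom at a point $p\in\T\setminus\{0\}$. In both cases \eqref{eq:decay} shows that $e^{v_2}\leq C\e$ away from the atom. It also shows that, for small $s\geq\eta$,
\begin{equation}\label{eq:tail}
\text{the $f_2$-mass of $\{\varrho\leq s\}$ is at most $C\e s^2$.}
\end{equation}

\emph{Step 3: $e^{v_1}\to0$ locally uniformly on $\T\setminus\{0\}$.} The function $v_1$ is subharmonic. So if the claim fails then, by Step 1, $v_1$ is bounded in $L^1_{loc}$ along a subsequence. The $f_1$-mass of $\T\setminus\{|z|<1/4\}$ is then bounded below. By \eqref{eq:local}, \eqref{eq:flux} and \eqref{eq:tail} there is a fixed $s_0$ with $s\bar v_1'(s)\leq-2$ for $\eta<s\leq s_0$. Hence $e^{\bar v_1(s)}\geq s^{-2}/C$ in this range. By Jensen's inequality the $f_1$-mass of the neck tends to infinity, a contradiction.

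\emph{Step 4: the case of no atom.} Here \eqref{eq:decay} holds everywhere, so $\e$ is bounded below. Then $v_2$ converges on $\T\setminus\{0\}$ to a solution of $\Delta v=2e^v$. This solution is bounded above, and has $\int e^v=1$ by \eqref{eq:tail}. By B\^ocher's theorem and \eqref{eq:flux}, $v=2\log|z|^2+O(1)$ near $0$. So $v+\log4$ solves the equation which Lin \& Wang showed to have no solution.

\emph{Step 5: the case of an atom at $p$.} Now $\e\to0$ by Lemma \ref{lem:local}(3). The functions $v_2-\log\e$ converge in $L^1_{loc}(\T\setminus\{0\})$, and in $C^1$ away from $p$. The limit $v$ is bounded above near $0$, and on $\T\setminus\{0\}$ its Laplacian is twice the Dirac mass at $p$. Hence
\[
v=2\caG_\T(\cdot,p)-2\caG_\T(\cdot,0)+\text{const}.
\]
On a small disc $B$ about $p$ write $e^v=2|\phi|^2$, where $\phi$ is meromorphic with a double pole at $p$. By Lemma \ref{lem:bubble} its residue vanishes. This means that $v+2\log|z-p|^2$ is critical at $p$. The regular part of $\caG_\T(\cdot,p)$ is even about $p$, so $p$ is a critical point of $\caG_\T(\cdot,0)$ and hence a half period. Comparing zeros and poles, we find $\phi=c\,(\wp(z-p)-\wp(p))$ with $c\neq0$, and $e^v=2|\phi|^2$ on all of $\T$.

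The total $f_2$-mass is exactly $1$. So Lemma \ref{lem:bubble}, \eqref{eq:tail} and Stokes' theorem on a fundamental square give
\[
0=\frac1{2\pi i}\oint_{\partial B}\bar\Phi\,d\Phi+\frac1\pi\int_{\T\setminus B}|\phi|^2dx\,dy=\frac1\pi\operatorname{Im}(\bar\Pi_1\Pi_i),
\]
where $\Pi_1$ and $\Pi_i$ are the periods of $\phi\,dz$ along $1$ and $i$. The Weierstrass zeta function of $\Z[i]$ has quasi-periods $\pi$ and $-i\pi$. Hence $\Pi_1=-c(\pi+\wp(p))$ and $\Pi_i=ic(\pi-\wp(p))$. As $\wp(p)$ is real, we obtain $\wp(p)^2=\pi^2$. But the values of $\wp$ at the half periods are $0$ and $\pm\Gamma(\frac14)^4/8\pi=\pm6.875\ldots$, a contradiction.
\end{proof}

\end{document}
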